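\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\ssec}{\subsection}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fD}{\mathfrak D}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Mod}{\text{--}\on{mod}}

\begin{document}

\title[Global sections at the critical level]
{A short proof of the exactness of global sections on the affine
Grassmannian at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}


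\maketitle

\section{Introduction}

\ssec{}

Fix a simple complex Lie algebra $\fg$ with adjoint group $G$, and write
$\kappa_{Kil}=(\cdot,\cdot)$ for its Killing form. A level
$\kappa=c\cdot\kappa_{Kil}$ determines the affine Kac-Moody algebra
$\hg_\kappa=\fg((t))\oplus\BC\mathbf 1$, in which the elements
$x_n=x\otimes t^n$ satisfy
$$[x_m,y_n]=[x,y]_{m+n}+c\,m\,(x,y)\,\delta_{m+n,0}\,\mathbf 1.$$
We consider only modules on which $\mathbf 1$ is the identity and each
vector is killed by $t^N\fg[[t]]$ for some $N$. They form the category
$\hg_\kappa\Mod$. The space of sections of a $\kappa$-twisted right
D-module on the affine Grassmannian $\Gr_G=G((t))/G[[t]]$ is such a
module, so there is a functor
$$\Gamma:\on{D}_\kappa(\Gr_G)\Mod\to\hg_\kappa\Mod.$$

This functor is exact if $c+\frac12\notin\BQ^{\geq 0}$, see \cite{BD},
Theorem 7.15.8, and \cite{FG1}, Sect.~2. The boundary case
$c=-\frac12$ is the critical level $\kappa_{crit}$. It is the subject of
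the main theorem of Frenkel and Gaitsgory \cite{FG1}:

\begin{thm} \label{main}
The functor $\Gamma:\on{D}_{crit}(\Gr_G)\Mod\to\hg_{crit}\Mod$ is exact.
\end{thm}

In this paper we give a short proof of Theorem \ref{main}, for every
$\fg$ and with no finiteness or equivariance condition on the D-modules.
We also derive the vanishing of $\on{H}^i(\Gr_G,\CF)$ for $i>0$.
The faithfulness theorems which are proved in Sect.~9 of \cite{FG1},
once exactness is known, are separate results and are not treated here.

\ssec{}

The proof in \cite{FG1} depends on a detailed knowledge of the center at
the critical level. It uses the Feigin-Frenkel isomorphism with functions
on opers \cite{FF}, the description of the associated Lie algebroid
through the geometric Satake equivalence \cite{BD}, and the flatness of
the vacuum module over its endomorphisms. It then constructs renormalized
chiral algebroids, proves a version of Kashiwara's theorem for them, and
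computes self-extensions of the vacuum module. Chen and Fortuna \cite{CF}
extended that method to certain twisted functors of sections.

For $G[[t]]$-equivariant D-modules, the vanishing of higher cohomology is
due to Beilinson and Drinfeld \cite{BD}. Raskin \cite{R} reproved this
case without the isomorphism with opers, using instead the size of the
center, flatness results and the Drinfeld-Sokolov reduction.

The only central element that occurs below is the quadratic
Segal-Sugawara operator $S_0$, and none of the results just listed is
used. Apart from textbook facts, we quote only the description of twisted
D-modules on $\Gr_G$ due to Arkhipov and Gaitsgory \cite{AG}. That
description is also the starting point of \cite{FG1}. It holds at all
levels, including those at which $\Gamma$ is not exact.

\ssec{}

Here is the idea. Put $K=G[[t]]$. By \cite{AG}, we have
$\Gamma(\Gr_G,\CF)=\CM^K$, where $\CM$ is the space of sections of the
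pull-back of $\CF$ to $G((t))$. At the critical level, the generalized
kernel $\CM^0$ of $S_0$ contains $\CM^K$ and is an exact functor of $\CF$.
We will show that
$$\CM^0\simeq\Fun(G\backslash K)\otimes\CM^K$$
functorially, which gives the theorem at once.

To obtain such a map we would like to multiply a vector $v\in\CM^K$ by a
function $F$ on $K$. There is no direct way to do this, since a loop has
no Taylor expansion at $t=0$. It does have one at a nearby point $t=z$,
and so $F$ acts on $\CM$ by a field $F(z)$. Now, the vector field
$\partial_t$ on $G((t))$ gives rise to an operator $T$ on any D-module,
and $e^{-zT}$ moves the point $z$ back to the origin. We define the
product of $F$ and $v$ to be
\begin{equation} \label{formula}
\text{the constant term of the Laurent series }\ e^{-zT}F(z)\,v.
\end{equation}
Because $v$ is invariant, this product is $K$-equivariant in $F$. The
resulting map to $\CM^0$ is bijective for formal reasons.

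\ssec{}

Several ingredients are borrowed. The passage to $\CM$ and then to the
summand $\CM^0$ is from \cite{FG1}, Sects.~2 and 6, and this use of $S_0$
goes back to \cite{BD}. The operator $T$ is a mode of the Sugawara field
of an affine Takiff algebra \cite{BR}; see also \cite{FS,Z} for Virasoro
elements in chiral differential operators on $G$. The series in
\eqref{formula} is modeled on the skew-symmetry formula for intertwining
operators \cite{FHL}, and its use is akin to Li's treatment of vacuum-like
vectors \cite{L}. Deducing injectivity of a representation from maps out
of the regular representation is in the spirit of Doi's total integrals
\cite{D}. What we believe to be new is the application of \eqref{formula}
to $K$-invariant vectors (Theorem \ref{extension}), and the resulting
proof of Theorem \ref{main}.

\ssec{Contents}

Sect.~\ref{loop group} states the result of \cite{AG} and a standard lemma
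on representations of $K$. In Sect.~\ref{sections} we reduce Theorem
\ref{main} to Theorem \ref{extension}, which is valid at every level.
The latter is proved in Sect.~\ref{proof of extension} by a direct
computation.

\ssec{Conventions}

We write $\Fun(Y)$ for the ring of regular functions on a scheme $Y$, and
fix a basis $\{e^a\}$ of $\fg$ which is orthonormal for the Killing form.
Thus $\sum_a[e^a,[e^a,x]]=x$ for all $x\in\fg$.

A $K$-module is an algebraic representation of $K$, possibly of infinite
dimension. Since $K$ is connected, a linear map of $K$-modules is
equivariant as soon as it commutes with the $x_n$, $n\geq 0$. We have
$K=G\ltimes K_1$, where the first congruence subgroup $K_1$ is
pro-unipotent. Hence \emph{every non-zero $K$-module has a non-zero
$K_1$-invariant vector}.

We use the language of vertex algebras, see \cite{FB}. Modules over them
are not assumed to be graded; in the language of \cite{AG} they are chiral
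modules supported at a point with local coordinate $t$. Finally,
$\CM((z))$ is the space of series $\sum_{n\geq n_0}v_nz^n$ with
$v_n\in\CM$.

\section{D-modules on the loop group} \label{loop group}

\ssec{}

For a level $\kappa$, put
$\kappa'=2\kappa_{crit}-\kappa=c'\cdot\kappa_{Kil}$. In particular,
$\kappa'$ is critical if $\kappa$ is. Let $\fD_{G,\kappa}$ be the vertex
algebra of chiral differential operators on $G$, constructed in
\cite{AG,GMS}. The following theorem contains all that we need to know
about it. It is due to \cite{AG} (Sects.~3, 4 and the Appendix); see also
\cite{FG2}, Sect.~21.

\begin{thm} \label{AG}
Let $\kappa$ be any level.

\smallskip

\noindent{\em (1)}
The vertex algebra $\fD_{G,\kappa}$ contains $\Fun(K)$ as a commutative
vertex subalgebra, the vacuum being the constant function $1$. It also
receives a homomorphism $\fr$ from the affine vertex algebra of level
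$\kappa'$. The resulting action of $\fg[[t]]$ preserves $\Fun(K)$, and is
given there by infinitesimal right translations.

\smallskip

\noindent{\em (2)}
Let $\fD_{G,\kappa}\Mod^K$ be the category of $\fD_{G,\kappa}$-modules on
which the action of $\fg[[t]]$ via $\fr$ integrates to $K$. There is an
equivalence
$$\on{D}_\kappa(\Gr_G)\Mod\simeq\fD_{G,\kappa}\Mod^K,\qquad
\CF\mapsto\CM_\CF,$$
and a functorial isomorphism $\Gamma(\Gr_G,\CF)\simeq(\CM_\CF)^K$.
\end{thm}

(Left and right translations in (1) are exchanged by the inversion map
of $K$, so the choice between them is a matter of convention.)

From now on $x_n$ denotes the action of $\hg_{\kappa'}$ via $\fr$. If $\CM$
is a $\fD_{G,\kappa}$-module, every $F\in\Fun(K)$ defines a field
$F(z):\CM\to\CM((z))$. By (1), these fields commute with one another, and
$1(z)=\on{id}$. The commutator formula for modules over a vertex algebra
reads
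\begin{equation} \label{commutator}
[x_m,F(z)]=\sum_{j\geq 0}\binom mj z^{m-j}\,(x_jF)(z),\qquad m\in\BZ,
\end{equation}
where $(\xi F)(k)=\frac{d}{d\epsilon}F(k\exp(\epsilon\xi))|_{\epsilon=0}$
for $\xi\in\fg[[t]]$.

\ssec{}

Let $A=\Fun(G\backslash K)\subset\Fun(K)$, with $K$ acting by right
translations.

\begin{lem} \label{injective}
Let $E$ be a vector space with the trivial action of $K$. Then
$A\otimes E$ is an injective $K$-module, and
$(A\otimes E)^{K_1}=1\otimes E$.
\end{lem}

\begin{proof}
Frobenius reciprocity gives $\Hom_K(\CN,A\otimes E)\simeq\Hom_G(\CN,E)$.
This is exact in $\CN$, because $G$ is reductive. The second assertion
holds because $K_1$ acts simply transitively on $G\backslash K$.
\end{proof}

\section{Global sections at the critical level} \label{sections}

\ssec{}

The following theorem will be proved in Sect.~\ref{proof of extension}.

\begin{thm} \label{extension}
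Let $\kappa$ be any level. For $\CM\in\fD_{G,\kappa}\Mod^K$ there is a
map of $K$-modules
$$\phi:\Fun(K)\otimes\CM^K\to\CM,$$
functorial in $\CM$, such that $\phi(1\otimes v)=v$ for all $v\in\CM^K$.
\end{thm}

In the rest of this section we deduce Theorem \ref{main} from it.

\ssec{}

At the critical level the Segal-Sugawara operator
$$S_0=\sum_a\Bigl(e^a_0e^a_0+2\sum_{n>0}e^a_{-n}e^a_n\Bigr)$$
commutes with the action of $\hg_{crit}$, see \cite{K}, Sect.~12.8. For
$\CM\in\hg_{crit}\Mod$, let $\CM^0$ be the submodule of vectors killed by
some power of $S_0$. The next lemma is the only place where the value of
the level matters.

\begin{lem} \label{block}
Every $K$-integrable $\hg_{crit}$-module $\CM$ is the direct sum of the
generalized eigenspaces of $S_0$. In particular, $\CM^0$ is a functorial
direct summand of $\CM$, and $\CM\mapsto\CM^0$ is exact on such modules.
Moreover, $(\CM^0)^{K_1}=\CM^K$.
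\end{lem}

\begin{proof}
On the $G$-module $\CM^{K_1}$ the operator $S_0$ is the Casimir operator of
$\fg$. It is therefore diagonalizable there, and its kernel is
$(\CM^{K_1})^G=\CM^K$. This proves the last assertion.

Let $\CN\subset\CM$ be the submodule of vectors killed by some non-zero
polynomial in $S_0$. No non-zero vector of $\CM/\CN$ is killed by such a
polynomial. By the previous paragraph, applied to $\CM/\CN$, we get
$(\CM/\CN)^{K_1}=0$. Hence $\CN=\CM$, which proves the first assertion.
\end{proof}

\begin{thm} \label{structure}
For $\CM\in\fD_{G,crit}\Mod^K$ there is a functorial isomorphism of
$K$-modules $A\otimes\CM^K\simeq\CM^0$.
\end{thm}

\begin{proof}
Restrict $\phi$ to $A\otimes\CM^K$ and compose it with the projection
$\CM\to\CM^0$. We obtain a functorial map of $K$-modules
$$\phi^0:A\otimes\CM^K\to\CM^0.$$
Since $\CM^K\subset\CM^0$, we still have $\phi^0(1\otimes v)=v$. By
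Lemmas \ref{injective} and \ref{block}, this says that $\phi^0$ is
bijective on $K_1$-invariants.

The kernel of $\phi^0$ thus has no non-zero $K_1$-invariants, so it is
zero. As $A\otimes\CM^K$ is an injective $K$-module, its image has a
$K$-stable complement in $\CM^0$. The image already contains
$(\CM^0)^{K_1}$, so the complement has no non-zero $K_1$-invariants and is
zero as well.
\end{proof}

\ssec{Proof of Theorem \ref{main}}

By Theorems \ref{AG} and \ref{structure}, we have a functorial isomorphism
$$A\otimes\Gamma(\Gr_G,\CF)\simeq(\CM_\CF)^0.$$
The right-hand side is exact in $\CF$, by Theorem \ref{AG}(2) and Lemma
\ref{block}. Since $A$ is a non-zero vector space, $\Gamma$ is exact. \qed

\medskip

The vanishing of cohomology follows in the usual way.

\begin{cor}
For $\CF\in\on{D}_{crit}(\Gr_G)\Mod$ and $i>0$ we have
$\on{H}^i(\Gr_G,\CF)=0$.
\end{cor}

\begin{proof}
Passing to a direct limit, we may assume that $\CF$ is set-theoretically
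supported on a closed subscheme $Y$ of finite type. Cover $Y$ by finitely
many translates $j_\alpha:U_\alpha\hookrightarrow\Gr_G$ of the big cell.
These are ind-affine, so $\CF$ embeds into the D-module
$\CF'=\bigoplus_\alpha j_{\alpha*}j_\alpha^*\CF$, which is supported on $Y$
and has no higher cohomology. Theorem \ref{main} gives
$\on{H}^1(\Gr_G,\CF)=0$. We conclude by induction, using
$\on{H}^{i+1}(\Gr_G,\CF)\simeq\on{H}^i(\Gr_G,\CF'/\CF)$ for $i\geq 1$.
\end{proof}

\section{Proof of Theorem \ref{extension}} \label{proof of extension}

\ssec{}

Let $\kappa$ be arbitrary, and let $\CM\in\fD_{G,\kappa}\Mod^K$. We first
construct the operator $T$. At a loop $g$, the vector field $\partial_t$
is the right translation by $g^{-1}\partial_tg$. This suggests pairing the
currents $x_n$ with the Maurer-Cartan form.

For $y\in\fg$, define $\omega^y\in\Fun(K)$ and operators $\overline y_n$ on
$\CM$ by
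$$\omega^y(k)=\bigl(y,\,k^{-1}\partial_tk\,|_{t=0}\bigr),\qquad
\omega^y(z)=\sum_{n\in\BZ}\overline y_n\,z^{-n-1}.$$
Infinitesimal right translation by $\xi\in\fg[[t]]$ changes
$k^{-1}\partial_tk$ by $[k^{-1}\partial_tk,\xi]+\partial_t\xi$. Therefore
$$x_0\,\omega^y=\omega^{[x,y]},\qquad x_1\,\omega^y=(x,y),\qquad
x_j\,\omega^y=0\quad(j\geq 2).$$
Formula \eqref{commutator} and the commutativity of $\Fun(K)$ now give,
for all $m,n\in\BZ$,
\begin{equation} \label{bar}
[x_m,\overline y_n]=\overline{[x,y]}_{m+n}+m\,(x,y)\,\delta_{m+n,0},
\qquad[\overline x_m,\overline y_n]=0.
\end{equation}
Put $s=-\frac12(c'+1)$ and $\widetilde y_n=y_n+s\,\overline y_n$. Then
\begin{equation} \label{tilde}
[x_m,\widetilde y_n]=\widetilde{[x,y]}_{m+n}
+(c'+s)\,m\,(x,y)\,\delta_{m+n,0}.
\end{equation}
Any given vector of $\CM$ is killed by all $\overline y_n$ and
$\widetilde y_n$ with $n\gg 0$. We set
$$T=\sum_{n\in\BZ}T_n,\qquad
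T_n=\sum_a\overline{e^a}_{-n-1}\,\widetilde{e^a}_n.$$
By \eqref{bar}, the two factors in each summand of $T_n$ commute. So for
$v\in\CM$ we have $T_nv=0$ when $|n|\gg 0$. Thus $T$ is a well-defined
operator on $\CM$, and it commutes with morphisms of
$\fD_{G,\kappa}$-modules.

\begin{lem} \label{translation}
For $x\in\fg$ and $m\geq 0$ we have $[T,x_m]=-m\,x_{m-1}$.
\end{lem}

\begin{proof}
Put $R_n=\sum_a\overline{[x,e^a]}_{m-n-1}\,\widetilde{e^a}_n$. Using
\eqref{bar}, \eqref{tilde} and the identity
$\sum_ae^a\otimes[x,e^a]=-\sum_a[x,e^a]\otimes e^a$, we find
\begin{equation} \label{one term}
[x_m,T_n]=R_n-R_{n+m}+m\,\delta_{n,m-1}\,\widetilde x_{m-1}
+(c'+s)\,m\,\delta_{n,-m}\,\overline x_{m-1}.
\end{equation}
Fix $v\in\CM$. For $n\gg 0$ we have $R_nv=0$. For $n\ll 0$ the operators
$\overline{[x,e^a]}_{m-n-1}$ kill $v$, and so
$$R_nv=-\sum_a\bigl[\widetilde{e^a}_n,\overline{[x,e^a]}_{m-n-1}\bigr]v
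=\sum_a\overline{[e^a,[e^a,x]]}_{m-1}\,v=\overline x_{m-1}v.$$
The scalar term of \eqref{bar} does not contribute here, since
$(e^a,[x,e^a])=0$. It follows that for large $r$ the sum
$\sum_{|n|\leq r}(R_n-R_{n+m})v$ telescopes to $m\,\overline x_{m-1}v$.
Summing \eqref{one term} over $|n|\leq r$, we obtain
\begin{align*}
[x_m,T]v&=m\,\widetilde x_{m-1}v+m\,(1+c'+s)\,\overline x_{m-1}v\\
&=m\,x_{m-1}v+m\,(1+c'+2s)\,\overline x_{m-1}v.
\end{align*}
The last term vanishes by the choice of $s$.
\end{proof}

\ssec{}

The series $e^{-zT}$ defines a $\BC((z))$-linear automorphism of
$\CM((z))$, since each coefficient of its product with a Laurent series is
a finite sum. For $F\in\Fun(K)$ and $v\in\CM^K$, put
$$\Phi(F\otimes v)=e^{-zT}F(z)\,v\in\CM((z)),$$
and let $\phi(F\otimes v)\in\CM$ be the coefficient of $z^0$ in this
series. The map $\phi$ is functorial in $\CM$. Since
$\Phi(1\otimes v)=e^{-zT}v$, we have $\phi(1\otimes v)=v$.

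It remains to check equivariance. Let $p(t)$ be a polynomial. By linearity
in $p$, Lemma \ref{translation} and formula \eqref{commutator} give,
respectively,
\begin{align*}
\bigl(x\otimes p(t)\bigr)\,e^{-zT}&=e^{-zT}\,\bigl(x\otimes p(t-z)\bigr),\\
\bigl[x\otimes p(t),F(z)\bigr]&=\bigl((x\otimes p(t+z))\,F\bigr)(z).
\end{align*}
Here $p(t\pm z)$ is expanded as a polynomial in $t$, with $z$ treated as a
scalar. In particular, the second formula also applies when $p$ has
coefficients in $\BC[z]$. Use the first formula with $p=t^n$ and the
second with $p=(t-z)^n$, where $n\geq 0$. As $\fg[t]$ kills $v$, we get
\begin{align*}
x_n\,\Phi(F\otimes v)
&=e^{-zT}\,\bigl(x\otimes(t-z)^n\bigr)\,F(z)\,v\\
&=e^{-zT}\,\bigl[x\otimes(t-z)^n,F(z)\bigr]\,v\\
&=e^{-zT}\,(x_nF)(z)\,v=\Phi(x_nF\otimes v).
\end{align*}
Taking constant terms, we see that $\phi$ commutes with all $x_n$,
$n\geq 0$. Hence it is a map of $K$-modules. This proves Theorem
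\ref{extension}, and with it Theorem \ref{main}. \qed

\end{document}
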